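\documentclass[twoside,leqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\medskip\noindent{\bf Proof.}\;}{\null\hfill $\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\rmd}{\,\mathrm d}

\title{Hyperbolic wavelets and the optimal loss in the simultaneous description of anisotropic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
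The smallest loss with which one basis or frame can describe the Besov spaces of a given family of anisotropies is determined. For weighted $\ell^q(\ell^p)$ conditions on the coefficients and nonzero smoothness, the loss at scale $2^{-j}$ has exact order $j^{(r-1)|1/p-1/2|}$ if $1<p<\infty$ and $j^{r-1}$ if $p\in\{1,\infty\}$, where $r$ is the tropical rank of the family. For $p<1$ and large smoothness a power of $2^j$ is lost, and its exponent is computed. A single orthonormal basis attains all these bounds. For the family of all anisotropies it is the hyperbolic wavelet basis, and the characterization theorem of Abry, Clausel, Jaffard, Roux and Vedel is obtained in sharp form in every dimension.
\end{abstract}

\section{Introduction}

The smoothness of a texture often depends on the direction in which it is measured, and anisotropic Besov spaces quantify this dependence. When the anisotropy is unknown, one would like to read the regularity of the data in all these spaces from one set of coefficients. One would also like to synthesize functions of prescribed regularity by prescribing the size of the same coefficients. Two kinds of wavelet bases are in use.
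\begin{itemize}
\item {\em Anisotropic wavelet bases} \cite{GT,Hoch,Tr06} characterize the Besov spaces exactly, but each basis serves only one anisotropy.
\item The {\em hyperbolic wavelet basis} \cite{DKT} involves no choice of anisotropy. Abry, Clausel, Jaffard, Roux and Vedel \cite[Theorem 2.2]{ACJRV} gave, in the plane, a necessary condition and a sufficient condition on its coefficients for membership in $B^{s,\alpha}_{p,q}$. The two differ by a logarithmic factor: for $p=q\ge1$, a factor $j$ at scale $2^{-j}$. This result underlies the estimation method of \cite{RCVJA}.
\end{itemize}

The closest later work is that of Sch\"afer, Ullrich and Vedel \cite{SUV}. They studied, in every dimension, the Besov and Triebel--Lizorkin type spaces that hyperbolic wavelets characterize exactly, and proved that these coincide with the classical spaces only in the Sobolev case. Some correction is therefore needed in \cite{ACJRV}. Embeddings without logarithmic weights between isotropic Besov spaces and spaces of mixed or hybrid smoothness were obtained by Nguyen and Sickel \cite{NS} and by Harbrecht and von Rickenbach \cite{HvR}. See also \cite{ELV} for a related scale, and \cite{Osw} for the tensor Haar system.

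These works concern tensor product systems. They leave open the size of the best correction, and whether a different system could have a smaller one. We answer both questions.

In Section~\ref{s:hyp} we give the sharp corrections for hyperbolic wavelets, for all parameters. For $1<p=q<\infty$ in the plane, the factor $j$ becomes $j^{|1/p-1/2|}$. For $p<1$ the necessary condition of \cite{ACJRV} has to be amended, since a positive amount of smoothness is lost.

Section~\ref{s:dict} contains the main results. We consider an arbitrary family $\A$ of anisotropies and arbitrary dictionaries, which may be redundant and need have no localization, smoothness or product structure. We bound from below the loss of every such dictionary, and construct an orthonormal basis that attains the bound. For $p\ge1$ the answer depends on $\A$ only through an integer between $1$ and $d$. Anisotropic and hyperbolic wavelets correspond to the two extreme values. In particular, no dictionary describes all anisotropic Besov spaces with a smaller exponent of loss than hyperbolic wavelets do.

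All proofs are gathered in Section~\ref{s:proofs}.

\section{Anisotropic global regularity: the sharp corrections}\label{s:hyp}

\subsection{Anisotropic Besov spaces}

Throughout, $d\ge2$. An {\em anisotropy} is a vector $\alpha\in(0,\infty)^d$ with $\alpha_1+\dots+\alpha_d=d$. We write $t^\alpha\xi=(t^{\alpha_i}\xi_i)_i$ and
\[
[x]_\alpha=\max_i\frac{x_i}{\alpha_i},\qquad L_\alpha(\xi)=\max_i\frac{\log_2^+|\xi_i|}{\alpha_i}.
\]
The Fourier transform is $\widehat f(\xi)=\int f(y)\rme^{-\rmi y\cdot\xi}\rmd y$, and the {\em spectrum} of $f$ is the support of $\widehat f$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]^d$ and supported in $\{L_\alpha\le1\}$. Let $\Delta^\alpha_0$ be the Fourier multiplier with symbol $\chi$. For $j\ge1$, let $\Delta_j^\alpha$ have symbol $\chi(2^{-j\alpha}\xi)-\chi(2^{-(j-1)\alpha}\xi)$.

\begin{definition}
For $0<p,q\le\infty$ and $s,\beta\in\R$, the space $B^{s,\alpha}_{p,q,\beta}$ consists of the $f\in\Sc'(\R^d)$ for which
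\[
\|f\|_{B^{s,\alpha}_{p,q,\beta}}=\Big\|\big((1+j)^{-\beta}2^{js}\|\Delta_j^\alpha f\|_p\big)_{j\ge0}\Big\|_{\ell^q}<\infty .
\]
The index $\beta$ is omitted when it is $0$.
\end{definition}
This is the space $B^{s,\alpha}_{p,q,|\log|^\beta}$ of \cite{ACJRV}. The case $p=q=\infty$ gives the anisotropic H\"older spaces.

\subsection{Sharp hyperbolic wavelet characterization}

Let $\varphi$ and $\psi$ be Meyer's scaling function and wavelet \cite{Meyer}. For $m\in\N_0$ and $k\in\Z$ put
\[
\varphi_{m,k}=2^{m/2}\varphi(2^m\cdot-k),\qquad \psi_{0,k}=\varphi_{0,k},\qquad \psi_{m,k}=2^{(m-1)/2}\psi(2^{m-1}\cdot-k)\quad(m\ge1).
\]
Both $\varphi_{m,k}$ and $\psi_{m,k}$ have spectrum in $\{|\xi|\le2^{m+2}\pi/3\}$. For $m\ge1$, the spectrum of $\psi_{m,k}$ also lies in $\{|\xi|\ge2^m\pi/3\}$. The systems $(\varphi_{n,k})_k$ and $(\psi_{m,k})_{m\le n,\,k}$ are orthonormal bases of the same space $V_n$.

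The hyperbolic wavelets are $\psi_{m,k}=\psi_{m_1,k_1}\otimes\dots\otimes\psi_{m_d,k_d}$, with $m\in\N_0^d$ and $k\in\Z^d$. Writing $|m|=\sum_i m_i$, set
\[
D_m(f)=2^{|m|(1/2-1/p)}\big\|(\langle f,\psi_{m,k}\rangle)_k\big\|_{\ell^p},\qquad
\Gamma_j(\alpha)=\{m\in\N_0^d:\ j\le[m]_\alpha<j+1\}.
\]
For $0<\tau\le\infty$, let $\widetilde B^{s,\alpha}_{p,\tau,q,\beta}$ be the space of $f\in\Sc'$ for which
\begin{equation}\label{e:seq}
\Big\|\Big((1+j)^{-\beta}2^{js}\big\|(D_m(f))_{m\in\Gamma_j(\alpha)}\big\|_{\ell^\tau}\Big)_{j\ge0}\Big\|_{\ell^q}<\infty .
\end{equation}
Up to normalization, the conditions in \cite{ACJRV} and the hyperbolic Besov spaces of \cite{SUV} correspond to $\tau=q$. We shall use the exponents
\[
(p_-,p_+)=\begin{cases}(\min(p,2),\max(p,2))&\text{if }1<p<\infty,\\ (\min(p,1),\infty)&\text{otherwise,}\end{cases}
\]
\[
\mu_-=\Big(\frac1{p_-}-\frac1\tau\Big)_+,\qquad \mu_+=\Big(\frac1\tau-\frac1{p_+}\Big)_+,\qquad \sigma=\Big(\frac1p-1\Big)_+ .
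\]

\begin{theorem}\label{th:hyp}
Let $\alpha$ be an anisotropy, $0<p,\tau,q\le\infty$ and $s,\beta,\mu,\delta\in\R$.
\begin{enumerate}
\item $\widetilde B^{s,\alpha}_{p,\tau,q,\beta}\subset B^{s,\alpha}_{p,q,\beta+\mu}$ if and only if $\mu\ge(d-1)\mu_-$.
\item For $p\ge1$, $B^{s,\alpha}_{p,q,\beta}\subset\widetilde B^{s,\alpha}_{p,\tau,q,\beta+\mu}$ if and only if $\mu\ge(d-1)\mu_+$.
\item For $p<1$, put $\delta_0=\sigma(d-\min_i\alpha_i)$. Then $B^{s,\alpha}_{p,q,\beta}\subset\widetilde B^{s-\delta,\alpha}_{p,\tau,q,\beta+\mu}$ if and only if either $\delta>\delta_0$, or $\delta=\delta_0$ and $\mu\ge0$.
\end{enumerate}
\end{theorem}
Theorem~\ref{th:hyp} is proved in Section~\ref{s:phyp}.

\begin{remark}\rm
For $d=2$ and $\tau=q$, the exponents in \cite[Theorem 2.2]{ACJRV} are $\mu=\sigma+(1-1/q)_+$ in the first inclusion and $\mu=1/q$ in the second. They are thus sharp for H\"older spaces, and both can be lowered when $1<p,q<\infty$. The second inclusion is stated there for all $p>0$ (we refer throughout to the preprint of October 2012). Assertion 3 shows that it fails for $p<1$, whatever the value of $\mu$.
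\end{remark}

\section{Optimal dictionaries for a family of anisotropies}\label{s:dict}

\subsection{Definitions}

Let $\Sc_c$ be the space of Schwartz functions with compact spectrum. The pairing $\langle\cdot,\cdot\rangle$ extends the inner product of $L^2$.

\begin{definition}
A {\em dictionary} is a sequence $(e_\lambda,\widetilde e_\lambda)_{\lambda\in\Lambda}$ of pairs of tempered distributions such that, with $a_\lambda(f)=\langle f,\widetilde e_\lambda\rangle$ and $b_\lambda(g)=\langle e_\lambda,g\rangle$,
\begin{equation}\label{e:rep}
\langle f,g\rangle=\sum_\lambda a_\lambda(f)b_\lambda(g)\qquad(f,g\in\Sc_c).
\end{equation}
A {\em gauge} is a map $\|\cdot\|_X:\mathbb C^\Lambda\to[0,\infty]$ such that $\|c\|_X\le\|c'\|_X$ whenever $|c_\lambda|\le|c'_\lambda|$ for all $\lambda$. Given $p$ and $q$, it is a {\em Besov gauge} if, for some partition $(\Lambda_i)$ of $\Lambda$ and some weights $w_\lambda>0$,
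\[
\|c\|_X=\|(w_\lambda c_\lambda)\|_{p,q},\qquad\text{where }\ \|c\|_{p,q}=\big\|\big(\|c\|_{\ell^p(\Lambda_i)}\big)_i\big\|_{\ell^q}.
\]
\end{definition}
Every basis of $L^2$ with its biorthogonal system is a dictionary, and so is every pair of dual frames. A gauge represents an arbitrary condition on the size of the coefficients.

\begin{definition}\label{d:loss}
Let $(K_j)_{j\ge0}$ be positive and nondecreasing. A dictionary {\em describes $B^{s,\alpha}_{p,q}$ with loss $K_j$} through the gauge $X$ if, for some $\beta\in\R$,
\[
\|(a_\lambda(f))\|_X\lesssim\|f\|_{B^{s,\alpha}_{p,q,\beta}},\qquad
\Big\|\Big(K_j^{-1}(1+j)^{-\beta}2^{js}\Big\|\Delta_j^\alpha\sum_\lambda c_\lambda e_\lambda\Big\|_p\Big)_j\Big\|_{\ell^q}\lesssim\|c\|_X
\]
for all $f\in\Sc_c$ and all finitely supported $c$. The gauge, $\beta$ and the constants may depend on $(s,\alpha,p,q)$.
\end{definition}
The first inequality concerns analysis and the second synthesis. An exact characterization has loss $1$.

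Let $\A$ be a nonempty set of anisotropies. For $x\in(0,\infty)^d$, let $S(x)$ be the set of indices $i$ such that, for some $\alpha\in\A$, the maximum defining $[x]_\alpha$ is attained only at $i$.

\begin{definition}
The {\em rank} of $\A$ is $r=\max_x\#S(x)$. For $\alpha\in\A$ we also set
\[
\kappa(\alpha)=d-\min_i\sum_{l=1}^d\alpha_i\rho_{il},\qquad\text{where }\ \rho_{il}=\inf_{\alpha'\in\A}\frac{\alpha'_l}{\alpha'_i}.
\]
\end{definition}
For finite $\A$, $r$ is the tropical rank \cite{DSS} of the matrix $(\log\alpha_i)_{\alpha\in\A,\,i\le d}$; no tropical geometry will be needed. A single anisotropy has $r=1$ and $\kappa=0$. Every other family has $r\ge2$ and $\kappa>0$. Any pair of anisotropies has rank $2$, and so has the family of space--time anisotropies $(a,\dots,a,b)$. The family of all anisotropies has $r=d$ and $\kappa(\alpha)=d-\min_i\alpha_i$.

\subsection{The optimal loss}

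In the next three theorems, $\A$ is any nonempty family of anisotropies and $r$ is its rank. For $p\ge1$ put
\[
\gamma(p)=\frac1{p_-}-\frac1{p_+}=\begin{cases}|1/p-1/2|&\text{if }1<p<\infty,\\ 1&\text{if }p\in\{1,\infty\}.\end{cases}
\]

\begin{theorem}\label{th:basis}
There is an orthonormal basis $\Psi_\A\subset\Sc_c$ of $L^2(\R^d)$ which, for all $\alpha\in\A$, $s\in\R$ and $0<p,q\le\infty$, describes $B^{s,\alpha}_{p,q}$ through a Besov gauge with loss
\[
(1+j)^{(r-1)\gamma(p)}\quad\text{if }p\ge1,\qquad\qquad 2^{j\sigma\kappa(\alpha)}\quad\text{if }p<1 .
\]
If $\A$ is the family of all anisotropies, $\Psi_\A$ is the hyperbolic wavelet basis.
\end{theorem}

These losses cannot be reduced, even by a dictionary designed for one triple $(s,p,q)$.

\begin{theorem}\label{th:low}
Let $1\le p\le\infty$, $0<q\le\infty$ and $s\ne0$.
\begin{enumerate}
\item If a dictionary describes all the spaces $B^{s,\alpha}_{p,q}$, $\alpha\in\A$, through Besov gauges with loss $K_j$, then
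\[
K_j\gtrsim(1+j)^{(r-1)\gamma(p)} .
\]
\item Suppose that a dictionary describes each $B^{s,\alpha}_{p,q}$, $\alpha\in\A$, through some gauge with loss $(1+j)^{\gamma_\alpha}$.
\begin{enumerate}
\item Then $\gamma_\alpha\ge(r-1)\gamma(p)$ for every $\alpha$ whose gauge is a Besov gauge.
\item If $p\in\{1,\infty\}$, then $\gamma_\alpha\ge r-1$ for every $\alpha\in\A$, whatever the gauges.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:small}
Let $0<p<1$, $0<q\le\infty$, $\alpha\in\A$, $0\le\delta<\sigma\kappa(\alpha)$ and $\delta'\ge0$. There is $s_0$ such that, for $s\ge s_0$, no dictionary describes $B^{s,\alpha}_{p,q}$ with loss $2^{j\delta}$ and all the $B^{s,\alpha'}_{p,q}$, $\alpha'\in\A$, with loss $2^{j\delta'}$, whatever the gauges.
\end{theorem}

For example, suppose that a basis or frame describes two H\"older spaces of the same positive order and of different anisotropies up to powers of $j$. Then the exponent of its loss is at least $1$ on each of them. The factor $j$ found in \cite{ACJRV} is thus already forced by two anisotropies.

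\begin{remark}\rm
Two restrictions in Theorem~\ref{th:low} are necessary. First, for $1<p<\infty$ the hyperbolic basis is unconditional in $L^p$, so a square function as in \cite{SUV}, taken over each $\Gamma_j(\alpha)$, gives a gauge with no loss. It is not a Besov gauge. Second, assertion 2 needs $s\ne0$. Indeed $B^{0,\alpha}_{p,q,-2}\subset L^p\subset B^{0,\alpha'}_{p,q,1+1/q}$ for all $\alpha,\alpha'$. So for $s=0$ the basis $\Psi_{\{\alpha\}}$ has no loss at $\alpha$ and loses only a power of $j$ at every other anisotropy.
\end{remark}

\begin{remark}\rm
Assertion 1 of Theorem~\ref{th:low} gives the exact order of the loss. Assertion 2 and Theorem~\ref{th:small} give the exact exponent, and do not exclude gains of lower order. We do not determine the optimal loss for $p<1$ and a single small value of $s$.
\end{remark}

\section{Proofs}\label{s:proofs}

\subsection{Preliminaries}

We use two classical inequalities \cite[Sections 1.3--1.5]{Tr83}. Let $g\in L^p$ and $\eta\in\Sc$ have their spectra in the same rectangle of volume $v$. Then
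\begin{equation}\label{e:nik}
\|g\|_{p_1}\lesssim v^{1/p-1/p_1}\|g\|_p\quad(0<p\le p_1\le\infty),\qquad
\|\eta*g\|_p\lesssim v^\sigma\|\eta\|_{\min(p,1)}\|g\|_p .
\end{equation}

We say that $g$ has {\em $\alpha$-level} $\nu\ge0$ if its spectrum lies in $\{|L_\alpha-\nu|\le C_0\}$, where $C_0$ depends only on the anisotropies under consideration. The symbol of $\Delta^\alpha_j$ is supported in $\{|L_\alpha-j|\le1\}$. So for such $g$ we have $\Delta_j^\alpha g=0$ unless $|j-\nu|\le C_0+1$, and \eqref{e:nik} gives
\begin{equation}\label{e:level}
\|\Delta_j^\alpha g\|_p\lesssim\|g\|_p,\qquad \|g\|_{B^{s,\alpha}_{p,q,\beta}}\asymp(1+\nu)^{-\beta}2^{s\nu}\|g\|_p .
\end{equation}

For independent random signs $\varepsilon_u$ and complex numbers $z_u$, Jensen's and Khintchine's inequalities give
\begin{equation}\label{e:kh}
\max_u|z_u|\le\E\Big|\sum_u\varepsilon_uz_u\Big|\asymp\Big(\sum_u|z_u|^2\Big)^{1/2}.
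\end{equation}
The conjugate exponent of $p$ is $p'$, and $\T=\R/2\pi\Z$ carries its normalized measure. Implicit constants never depend on $j$.

\subsection{Proof of Theorem~\ref{th:basis}}

\subsubsection{Construction of the basis}

We merge the hyperbolic scales that no anisotropy of $\A$ can tell apart, after a generic shift that removes ties. Let $\A_0$ be a countable dense subset of $\A$. By avoiding countably many hyperplanes, choose $\zeta\in(0,1)^d$ such that
\begin{equation}\label{e:gen}
\frac{n+\zeta_i}{\alpha_i}\ne\frac{n'+\zeta_l}{\alpha_l}\qquad(\alpha\in\A_0,\ i\ne l,\ n,n'\in\N_0).
\end{equation}
Call $n,n'\in\N_0^d$ equivalent if $[n+\zeta]_\alpha=[n'+\zeta]_\alpha$ for all $\alpha\in\A_0$. Let $\Q$ be the set of equivalence classes.

\begin{lemma}\label{l:box}
Each $Q\in\Q$ has the form
\[
Q=\{n\in\N_0^d:\ n_i=m_i\text{ for }i\in S,\ \ n_l\le m_l\text{ for }l\notin S\}
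\]
with $m=m(Q)\in\N_0^d$ and $1\le\#S\le r$. It is determined by $S$ and $(m_i)_{i\in S}$. Moreover,
\begin{equation}\label{e:box}
[m+\zeta]_\alpha=\max_{i\in S}\frac{m_i+\zeta_i}{\alpha_i}\quad(\alpha\in\A),\qquad m_l\ge\rho_{il}m_i-2\quad(1\le i,l\le d).
\end{equation}
\end{lemma}
\begin{proof}
Fix $n\in Q$. For $\alpha\in\A_0$ put $\nu_\alpha=[n+\zeta]_\alpha$. By \eqref{e:gen}, this maximum is attained at a single index $i_\alpha$. The set $S=\{i_\alpha:\alpha\in\A_0\}$ is contained in $S(n+\zeta)$, so $\#S\le r$.

A vector $n'$ belongs to $Q$ exactly when, for each $\alpha\in\A_0$, we have $n'_l+\zeta_l\le\alpha_l\nu_\alpha$ for all $l$, with equality for some $l$. By \eqref{e:gen}, equality means that $l=i_\alpha$ and $n'_l=n_l$. Hence $Q$ has the stated form, with
\[
m_l=\Big\lfloor\inf_{\alpha\in\A_0}\alpha_l\nu_\alpha-\zeta_l\Big\rfloor\qquad(1\le l\le d).
\]
The identity in \eqref{e:box} holds on $\A_0$, and so on $\A$ by continuity. It shows that $S$ and $(m_i)_{i\in S}$ determine all the $\nu_\alpha$, and therefore $Q$. The inequality in \eqref{e:box} follows from $\nu_\alpha\ge m_i/\alpha_i$.
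\end{proof}

For $Q\in\Q$ and $k\in\Z^d$ define
\[
\psi_{Q,k}(y)=\prod_{i\in S}\psi_{m_i,k_i}(y_i)\prod_{l\notin S}\varphi_{m_l,k_l}(y_l).
\]
For fixed $Q$, these functions form an orthonormal basis of the closed span of the hyperbolic wavelets $\psi_{n,k}$, $n\in Q$. Together they form an orthonormal basis $\Psi_\A$ of $L^2$. If $\A$ contains all anisotropies, every index occurs as some $i_\alpha$. The classes are then singletons and $\Psi_\A$ is the hyperbolic basis.

Fix $\alpha\in\A$ and let $\Q_j=\{Q:m(Q)\in\Gamma_j(\alpha)\}$. If $Q\in\Q_j$, then $m_l<(j+1)\alpha_l$ for all $l$, and \eqref{e:box} gives some $i\in S$ with $m_i>j\alpha_i-1$. Thus $\psi_{Q,k}$ has $\alpha$-level $j$. This $m_i$ takes $O(1)$ values, and each of the at most $r-1$ other coordinates in $S$ takes $O(1+j)$ values. Therefore
\begin{equation}\label{e:count}
\#\Q_j\lesssim(1+j)^{r-1}.
\end{equation}
Since $1+j\asymp1+|m|$, the coefficients of a Schwartz function decay faster than any power of $2^{|m|}(1+|k|)$. Its expansion thus converges in $\Sc$, and every $f\in\Sc'$ is the sum of its expansion.

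\subsubsection{Analysis and synthesis estimates}

Put $D_Q(f)=2^{|m|(1/2-1/p)}\|(\langle f,\psi_{Q,k}\rangle)_k\|_{\ell^p}$. Let $\mathcal B^{s,\alpha}_{p,\tau,q,\beta}$ be defined by \eqref{e:seq}, with $(D_Q(f))_{Q\in\Q_j}$ in place of $(D_m(f))_{m\in\Gamma_j(\alpha)}$.

\begin{proposition}\label{p:up}
For $\alpha\in\A$, the following embeddings are continuous:
\begin{align*}
\mathcal B^{s,\alpha}_{p,\tau,q,\beta}&\hookrightarrow B^{s,\alpha}_{p,q,\beta+(r-1)\mu_-}&&(0<p\le\infty),\\
B^{s,\alpha}_{p,q,\beta}&\hookrightarrow\mathcal B^{s,\alpha}_{p,\tau,q,\beta+(r-1)\mu_+}&&(1\le p\le\infty),\\
B^{s,\alpha}_{p,q,\beta}&\hookrightarrow\mathcal B^{s-\sigma\kappa(\alpha),\alpha}_{p,\tau,q,\beta}&&(0<p<1).
\end{align*}
\end{proposition}
\begin{proof}
Write $P_Qf=\sum_k\langle f,\psi_{Q,k}\rangle\psi_{Q,k}$. After rescaling, the $\psi_{Q,k}$ are the integer translates of one of finitely many Schwartz functions. Hence
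\begin{equation}\label{e:block}
\|P_Qf\|_p\lesssim D_Q(f)\quad(p>0),\qquad D_Q(f)\lesssim\min(\|f\|_p,\|P_Qf\|_p)\quad(p\ge1).
\end{equation}
We claim that
\begin{equation}\label{e:type}
\Big\|\sum_{Q\in\Q_j}P_Qf\Big\|_p\lesssim\big\|(D_Q(f))_{Q\in\Q_j}\big\|_{\ell^{p_-}},\qquad
\big\|(D_Q(g))_{Q\in\Q_j}\big\|_{\ell^{p_+}}\lesssim\|g\|_p\quad(p\ge1).
\end{equation}
For $p\le1$ and $p=\infty$ this follows from \eqref{e:block} and the $\min(p,1)$-triangle inequality. For $1<p<\infty$, the hyperbolic wavelets are an unconditional basis of $L^p$ \cite{DKT,SUV}, and the $P_Q$ are the coordinate projections of a partition of this basis. By Khintchine's inequality, $\|g\|_p\asymp\|(\sum_Q|P_Qg|^2)^{1/2}\|_p$. The last quantity lies between the $\ell^{p_+}$ and $\ell^{p_-}$ norms of $(\|P_Qg\|_p)_Q$, which proves \eqref{e:type}.

The sum in \eqref{e:type} has $\alpha$-level $j$. So the first embedding follows from \eqref{e:level}, \eqref{e:count} and H\"older's inequality. Next, for a large fixed $C$, the function $g_j=\sum_{|j'-j|\le C}\Delta_{j'}^\alpha f$ satisfies $D_Q(f)=D_Q(g_j)$ for $Q\in\Q_j$. The second embedding follows in the same way from \eqref{e:type} with $g=g_j$.

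Let $p<1$ and $Q\in\Q_j$. The product $g_j\overline{\psi_{Q,k}}$ has spectrum in a rectangle of volume $O(2^{jd})$. By \eqref{e:nik},
\[
|\langle g_j,\psi_{Q,k}\rangle|\lesssim2^{jd\sigma}\|g_j\psi_{Q,k}\|_p .
\]
Since $\sum_k|\psi_{Q,k}|^p\lesssim2^{|m|p/2}$, we get $D_Q(f)\lesssim2^{(jd-|m|)\sigma}\|g_j\|_p$. Some $i$ satisfies $m_i\ge j\alpha_i$, and then $m_l\ge j\alpha_i\rho_{il}-2$ for all $l$ by \eqref{e:box}. The map $Q\mapsto m(Q)$ is injective, because $m(Q)\in Q$. Summing a geometric series in each coordinate gives
\[
\big\|(D_Q(f))_{Q\in\Q_j}\big\|_{\ell^\tau}\lesssim2^{j\sigma\kappa(\alpha)}\|g_j\|_p ,
\]
and the third embedding follows.
\end{proof}

For $\tau=p$, the norm of $\mathcal B^{s,\alpha}_{p,\tau,q,\beta}$ is a Besov gauge. In that case $\mu_-+\mu_+=\gamma(p)$ if $p\ge1$, and $\mu_-=0$ if $p<1$. This proves Theorem~\ref{th:basis}.

\subsection{Proof of Theorem~\ref{th:hyp}}\label{s:phyp}

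Sufficiency is Proposition~\ref{p:up} for the family of all anisotropies. For necessity, note that each inclusion is continuous by the closed graph theorem. We test it on functions of classical type; compare \cite{NS,SUV}.

In one variable, let $n$ be large and, for $F\in V_n\cap\Sc$, put $R(F)=\|F\|_p/\|(D_m(F))_m\|_{\ell^\tau}$.

(a) A single wavelet has $R(F)\asymp1$.

(b) Let $F=\sum_{m=1}^n2^{-m(1/2-1/p)}\psi_{m,k_m}$, with centres sufficiently far apart. Then $R(F)\asymp n^{1/p-1/\tau}$.

For the next two examples, let $p\ge1$ and $F=\sum F_m$, where $m$ runs over the positive multiples of $4$ up to $n$ and $F_m$ has spectrum in $[2^m,2^{m+1}]$. Only the wavelet scales $m-2,m-1,m$ occur in $F_m$. So \eqref{e:block} gives $\|(D_m(F))\|_{\ell^\tau}\asymp\|(\|F_m\|_p)\|_{\ell^\tau}$. Fix $\eta\in\Sc(\R)$ with spectrum in $[1,2]$ and $\eta(0)=1$.

(c) Let $1<p<\infty$ and $F_m(y)=\eta(y)\rme^{\rmi2^my}$. All $L^p(\T)$ norms with $p<\infty$ are equivalent on lacunary polynomials \cite[Chapter V]{Zyg}, so $\|F\|_p+\|F\|_{p'}\lesssim\sqrt n$. Also $n\asymp\|F\|_2^2\le\|F\|_p\|F\|_{p'}$. Hence $R(F)\asymp n^{1/2-1/\tau}$.

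(d) Let $p=\infty$ and $F_m(y)=\eta(2^my)$. Evaluation at $0$ gives $R(F)\asymp n^{1-1/\tau}$.

(e) Let $p\le1$ and $F=2^n\phi(2^n\cdot)$, where $\widehat\phi$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Then $\|F\|_p\asymp2^{-n\sigma}$. For $4\le m<n$, only the scales $m-2$ and $m-1$ contribute to $\widehat F(2^m)=1$. Since $|\widehat\psi_{m,k}|\lesssim2^{-m/2}$ and $\ell^p\subset\ell^1$, it follows that $D_{m-2}(F)+D_{m-1}(F)\gtrsim2^{-m\sigma}$. Hence $R(F)\lesssim n^{-1/\tau}$ if $p=1$, and $R(F)\lesssim2^{-n\sigma}$ if $p<1$.

For every $p$, one of these examples has $R(F)\gtrsim n^{\mu_-}$. For $p\ge1$, one of them has $R(F)\lesssim n^{-\mu_+}$.

We may assume $\alpha_d=\min_i\alpha_i$. For a large integer $M$, put $\nu=M/\alpha_d$ and $n_l=\lfloor\nu\alpha_l\rfloor$. Let $f=F^1\otimes\dots\otimes F^{d-1}\otimes\psi_{M,0}$, where $F^l\in V_{n_l}$ is one of the above examples. Then $f$ has $\alpha$-level $\nu$, and its nonzero coefficients all have $[m]_\alpha=\nu$. By \eqref{e:level},
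\[
\frac{\|f\|_{B^{s,\alpha}_{p,q,\beta_1}}}{\|f\|_{\widetilde B^{s-\delta,\alpha}_{p,\tau,q,\beta_2}}}\asymp2^{\nu\delta}\nu^{\beta_2-\beta_1}\prod_{l<d}R(F^l).
\]
Since $n_l\asymp\nu$ and $\sum_{l<d}n_l=\nu(d-\alpha_d)+O(1)$, letting $M\to\infty$ gives the three necessary conditions.

\subsection{Proof of Theorem~\ref{th:low}}

The case $r=1$ is trivial, because losses are positive and nondecreasing. Let $r\ge2$ and fix $\alpha\in\A$.

\subsubsection{Test functions}\label{s:test}

Take $x$ with $\#S(x)=r$. Strict inequalities persist under small perturbations, so we may assume that $[x]_\alpha$ is also attained at a single index. By maximality of $r$, this is one of the same $r$ indices. After relabelling the coordinates, we obtain $\alpha^1,\dots,\alpha^r\in\A$, with $\alpha^r=\alpha$, and $\epsilon>0$ such that
\begin{equation}\label{e:dom}
\frac{x_k-\epsilon}{\alpha^k_k}>\frac{x_l}{\alpha^k_l}\qquad(k\le r,\ l\ne k).
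\end{equation}
For large $j$ and $k\le r$ put
\[
N=\lfloor\epsilon j\rfloor,\quad M=N^{r-1},\quad J_k=\lfloor jx_k\rfloor,\quad I_k=\{J_k-N,\dots,J_k-1\},\quad U=I_1\times\dots\times I_r .
\]
For $t\in I_k$, the slice $U_{k,t}=\{u\in U:u_k=t\}$ has $M$ elements.

Let $\mathcal P_{k,t}$ be the space of trigonometric polynomials in $y_1,\dots,y_r$ whose frequencies $n\in\Z^r$ satisfy $2^t\le n_k<2^{t+1}$ and $|n_l|\le2^{J_l+1}$ for all $l$. Fix $\Phi\in\Sc_c$ with $\|\Phi\|_2=1$ and spectrum in $[-1/4,1/4]^d$, and put $\Phi_z=\Phi(\cdot-z)$ for $z\in\Z^d$. Uniformly in $z$, we have $\|\Phi_zF\|_p\lesssim\|F\|_{L^p(\T^r)}$. Let $\mathcal E_{k,t}$ be the span of the functions $\Phi_zF$ with $z\in\Z^d$ and $F\in\mathcal P_{k,t}$. By \eqref{e:dom}, its elements have $\alpha^k$-level $t/\alpha^k_k\asymp j$.

We use two kinds of test functions. For $u\in U$, put $n(u)=(2^{u_1},\dots,2^{u_r})$ and
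\[
h_{u,z}(y)=\Phi_z(y)\rme^{\rmi n(u)\cdot y}.
\]
This function belongs to $\mathcal E_{k,u_k}$ for every $k$. Next, let $W_{k,t}\in\mathcal P_{k,t}$ be the product of $\rme^{\rmi2^ty_k}$ with de la Vall\'ee Poussin kernels in the other $r-1$ variables, chosen so that
\[
\|W_{k,t}\|_{L^1(\T^r)}\le3^{r-1},\qquad \widehat W_{k,t}(n)=1\ \text{ if }n_k=2^t\text{ and }|n_l|\le2^{J_l}\text{ for }l\ne k .
\]

Let $X_k$, $\beta_k$ and $(K^k_i)_i$ be the data of Definition~\ref{d:loss} for $\alpha^k$. Put $s_k=s/\alpha_k^k$ and $\overline K_k=K^k_{Cj}$, where $C$ is a large fixed integer. Let $f\in\mathcal E_{k,t}$, $g\in\mathcal E_{k,t'}$, and let $c$ be finitely supported. By \eqref{e:level} and H\"older's inequality,
\begin{equation}\label{e:as}
\|a(f)\|_{X_k}\lesssim j^{-\beta_k}2^{s_kt}\|f\|_p,\qquad
\Big|\sum_\lambda c_\lambda b_\lambda(g)\Big|\lesssim\overline K_k\,j^{\beta_k}2^{-s_kt'}\|c\|_{X_k}\|g\|_{p'} .
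\end{equation}
Taking for $c$ the finite truncations of $a(f)$, with suitable phases, we obtain
\begin{equation}\label{e:bil}
\sum_\lambda|a_\lambda(f)b_\lambda(g)|\lesssim\overline K_k\,2^{s_k(t-t')}\|f\|_p\|g\|_{p'} .
\end{equation}

\subsubsection{Besov gauges}

Set $\Theta(1)=0$, $\Theta(p)=1/2$ for $1<p\le2$, and $\Theta(p)=1/p$ for $2<p\le\infty$. Then $\Theta(p)+\Theta(p')=1-\gamma(p)$.

\begin{lemma}\label{l:max}
Let $1\le p,q\le\infty$, and let $T:\mathcal E_{k,t}\to\mathbb C^\Lambda$ be linear, with $\|Tf\|_{p,q}\le\|f\|_p$ for some partition $(\Lambda_i)$. Every infinite subset of $\Z^d$ has an infinite subset whose elements $z$ satisfy
\[
\Big\|\max_{u\in U_{k,t}}|Th_{u,z}|\Big\|_{p,q}\le CM^{\Theta(p)}.
\]
The maximum is taken coordinatewise, and $C$ depends only on $\Phi$, $p$ and $d$.
\end{lemma}
\begin{proof}
Let $p=1$. For $u\in U_{k,t}$ we have $h_{u,z}=\int_{\T^r}\rme^{\rmi n(u)\cdot\omega}\Phi_zW_{k,t}(\cdot-\omega)\rmd\omega$, an integral in a finite-dimensional space. So the maximum is at most $\int|T(\Phi_zW_{k,t}(\cdot-\omega))|\rmd\omega$, whose norm is $O(1)$.

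For $1<p\le2$, \eqref{e:kh} bounds the norm by $\E\|\sum_u\varepsilon_uh_{u,z}\|_p\le M^{1/2}\|\Phi\|_p$.

For $2<p\le q$, bound the maximum by the $\ell^p$ norm in $u$ and use Minkowski's inequality.

There remains the case $p>2$, $q<p$, where we use a gliding hump argument as in the proof of Pitt's theorem. For distinct $z_1,\dots,z_L$ and any $u^1,\dots,u^L\in U_{k,t}$, the decay of $\Phi$ gives $\|\sum_lc_lh_{u^l,z_l}\|_p\lesssim\|c\|_{\ell^p}$. This has two consequences. First, each coordinate of $Th_{u,z}$ is in $\ell^{p'}$ as a function of $z$, and so tends to $0$ as $z\to\infty$. Second, by \eqref{e:kh},
\begin{equation}\label{e:far}
\Big\|\max_{l\le L}|Th_{u^l,z_l}|\Big\|_{p,q}\lesssim L^{1/p}.
\end{equation}

Put $\pi_{u,z}(i)=\|Th_{u,z}\|_{\ell^p(\Lambda_i)}$. For each $u$, the bounded set $\{\pi_{u,z}\}_z$ is relatively compact in $\ell^q$. Otherwise its tails would not be uniformly small, and we could find $c>0$, distinct points $z_1,z_2,\dots$ and disjoint finite sets $E_1,E_2,\dots$ with $\|\pi_{u,z_l}\|_{\ell^q(E_l)}\ge c$. Then \eqref{e:far} would give $cL^{1/q}\lesssim L^{1/p}$ for all $L$, which is false. We may therefore pass to an infinite subset along which $\pi_{u,z}\to\pi_u$ in $\ell^q$ for every $u$.

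Let $v\in\ell^p$, and let $v_z\in\ell^p$ tend to $0$ coordinatewise, with $\|v_z\|_{\ell^p}\to\pi$. If $p<\infty$, dominated convergence gives
\[
\|\max(|v|,|v_z|)\|_{\ell^p}^p=\|v\|_{\ell^p}^p+\|v_z\|_{\ell^p}^p-\|\min(|v|,|v_z|)\|_{\ell^p}^p\longrightarrow\|v\|_{\ell^p}^p+\pi^p .
\]
If $p=\infty$, the norm of the maximum tends to $\max(\|v\|_{\ell^\infty},\pi)$. Now let $u^1,\dots,u^M$ enumerate $U_{k,t}$. Restrict \eqref{e:far} to finitely many blocks $\Lambda_i$, and let $z_M,\dots,z_1$ tend to infinity one after the other in our subset. Then let the set of blocks increase. We get
\[
\Big\|\big(\|(\pi_u(i))_u\|_{\ell^p}\big)_i\Big\|_{\ell^q}\lesssim M^{1/p}.
\]
The left side is the limit of the same expression with $\pi_{u,z}$ in place of $\pi_u$, and that expression dominates $\|\max_u|Th_{u,z}|\|_{p,q}$. Discarding finitely many $z$ completes the proof.
\end{proof}

The next lemma combines the information given by the $r$ anisotropies. For $A:U\to[0,\infty)$, write $A^*(k,t)=\max_{U_{k,t}}A$.

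\begin{lemma}\label{l:comb}
Let $c>0$, and let $\theta_1,\dots,\theta_r>0$ have sum $1$. For all $A,B:U\to[0,\infty)$ and all $Y_1,\dots,Y_r>0$,
\[
\sum_{u\in U}A(u)B(u)\le C_{c,\theta}\prod_{l=1}^rY_l^{\theta_l}\ \sum_{k=1}^r\frac1{Y_k}\sum_{\substack{t,t'\in I_k\\ t\le t'}}2^{c|t'-t|}A^*(k,t)B^*(k,t').
\]
The same holds with $t\ge t'$ in place of $t\le t'$.
\end{lemma}
\begin{proof}
Put $v_k(t')=Y_k^{-1}\sum_{t\le t'}2^{c(t'-t)}A^*(k,t)$. Then $v_k(t'+1)\ge2^cv_k(t')$. Also $A(u)\le Y_lv_l(u_l)$ for each $l$, so
\[
A(u)\le\prod_lY_l^{\theta_l}\prod_lv_l(u_l)^{\theta_l}.
\]
Let $E_{k,t'}$ be the set of $u\in U_{k,t'}$ such that $v_l(u_l)\le v_k(t')$ for all $l$. These sets cover $U$. By the geometric growth of $v_l$, the sum of $v_l(t)^{\theta_l}$ over the $t$ with $v_l(t)\le v_k(t')$ is $O(v_k(t')^{\theta_l})$. Therefore
\[
\sum_{u\in E_{k,t'}}B(u)\prod_lv_l(u_l)^{\theta_l}\le C_{c,\theta}\,B^*(k,t')\,v_k(t').
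\]
Summing over $k$ and $t'$ gives the first statement. Reversing the intervals $I_k$ gives the second.
\end{proof}

Suppose that $X_k$ is a Besov gauge with weights $w$, and put $q_1=\max(q,1)$. By \eqref{e:as} and duality,
\[
\|wa(f)\|_{p,q_1}\lesssim j^{-\beta_k}2^{s_kt}\|f\|_p,\qquad
\|\overline{b(g)}/w\|_{p',q_1'}\lesssim\overline K_k\,j^{\beta_k}2^{-s_kt'}\|g\|_{p'} .
\]
Apply Lemma~\ref{l:max} successively to all these maps, suitably normalized. For fixed $j$ there are finitely many of them, so one point $z$ serves for all. Put $A_\lambda(u)=|a_\lambda(h_{u,z})|$ and $B_\lambda(u)=|b_\lambda(h_{u,z})|$. H\"older's inequality yields
\begin{equation}\label{e:star}
\sum_\lambda A_\lambda^*(k,t)B_\lambda^*(k,t')\lesssim Y_k2^{s_k(t-t')},\qquad Y_k=\overline K_kM^{1-\gamma(p)} .
\end{equation}
For an arbitrary gauge, \eqref{e:star} holds with $Y_k=\overline K_kM^2$: replace the maxima by sums and use \eqref{e:bil}.

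By \eqref{e:rep}, $\sum_\lambda A_\lambda(u)B_\lambda(u)\ge1$ for each $u$. Apply Lemma~\ref{l:comb} to $A_\lambda$ and $B_\lambda$ with $c=|s|/(2d)$, taking $t\le t'$ if $s>0$ and $t\ge t'$ if $s<0$. Since $|s_k|\ge2c$, summing over $\lambda$ and using \eqref{e:star} gives $N^r\lesssim N\prod_lY_l^{\theta_l}$, that is,
\begin{equation}\label{e:key}
\prod_{l=1}^rY_l^{\theta_l}\gtrsim M\asymp j^{r-1}.
\end{equation}

Under the hypothesis of assertion 1, this reads $K_{Cj}\gtrsim j^{(r-1)\gamma(p)}$ for all large $j$. As the loss is nondecreasing, assertion 1 follows. Under the hypothesis of 2(a), comparing exponents of $j$ in \eqref{e:key} gives
\[
\theta_r\big(\gamma_\alpha+(r-1)(1-\gamma(p))\big)+\sum_{l<r}\theta_l\big(\gamma_{\alpha^l}+2(r-1)\big)\ge r-1 .
\]
Letting $\theta_r\to1$ proves 2(a).

\subsubsection{The special cases $p=1$ and $p=\infty$}

To prove 2(b), we first show that well separated frequency blocks are reproduced by almost disjoint parts of the dictionary. We then average over translations and use alternating signs, as in the classical proof that the Haar basis of $L^1$ is conditional.

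Let $H=\lceil C_1\log_2j\rceil$, where $C_1$ will be chosen large, and fix $t_0\in I_r$. Let $U'$ be the set of $u\in U_{r,t_0}$ such that $H$ divides $u_1,\dots,u_{r-1}$. Then $\#U'\asymp(j/\log j)^{r-1}$. For $u\in U'$ put
\[
R_u=\{n\in\Z^r:\ 2^{u_k}\le n_k<2^{u_k+1}\text{ for }k<r,\ \ n_r=2^{t_0}\}.
\]
Write $h^n=\Phi\,\rme^{\rmi n\cdot y}$. Let $c_{\lambda,u}$ be the mean of $a_\lambda(h^n)b_\lambda(h^n)$ over $n\in R_u$. Let $A_{\lambda,u}$ and $B_{\lambda,u}$ be the quadratic means of $|a_\lambda(h^n)|$ and $|b_\lambda(h^n)|$ over $R_u$. Then
\[
\sum_\lambda c_{\lambda,u}=1,\qquad|c_{\lambda,u}|\le A_{\lambda,u}B_{\lambda,u}.
\]

The random polynomial $F_u=(\#R_u)^{-1/2}\sum_{n\in R_u}\varepsilon_n\rme^{\rmi n\cdot y}$ lies in $\mathcal P_{k,u_k}$ for every $k\le r$. It has $L^2$ norm $1$ and degree $2^{O(j)}$, so the Salem--Zygmund inequality \cite[Chapter 6]{Kah} gives $\E\|F_u\|_\infty\lesssim\sqrt j$. Apply \eqref{e:bil} to $\Phi F_u$ and $\Phi F_v$, with independent signs, and take expectations. By \eqref{e:kh},
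\[
\sum_\lambda A_{\lambda,u}B_{\lambda,v}\lesssim j^{C_2}2^{s_k(u_k-v_k)}\qquad(k\le r),
\]
where $C_2$ does not depend on $C_1$. The choice $k=r$ bounds all these sums by $O(j^{C_2})$. If $u\ne v$, choose $k$ with $u_k\ne v_k$. For one of the two orderings of $u$ and $v$, the sum is then $O(j^{C_2}2^{-|s|H/d})$. By the Cauchy--Schwarz inequality,
\[
\sum_\lambda\min(|c_{\lambda,u}|,|c_{\lambda,v}|)\le\sum_\lambda(A_{\lambda,u}B_{\lambda,v})^{1/2}(A_{\lambda,v}B_{\lambda,u})^{1/2}\lesssim j^{C_2}2^{-|s|H/(2d)} .
\]
For each $\lambda$ choose $u(\lambda)\in U'$ maximizing $|c_{\lambda,u}|$. There are $O(j^{2r})$ pairs $(u,v)$. So if $C_1$ is large enough, then for large $j$
\[
\sum_\lambda\sum_{u\ne u(\lambda)}|c_{\lambda,u}|\le\frac12 .
\]
Consequently, for every choice of signs $\varsigma_u$,
\begin{equation}\label{e:disj}
\sum_\lambda\Big|\sum_{u\in U'}\varsigma_uc_{\lambda,u}\Big|\ge\sum_\lambda\sum_{u\in U'}|c_{\lambda,u}|-1\ge\#U'-1 .
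\end{equation}

Take $\varsigma_u=(-1)^{(u_1+\dots+u_{r-1})/H}$ and
\[
G(y)=\sum_{u\in U'}\frac{\varsigma_u}{\#R_u}\sum_{n\in R_u}\rme^{\rmi n\cdot y}
=\rme^{\rmi2^{t_0}y_r}\prod_{k<r}\ \sum_{t\in I_k\cap H\Z}(-1)^{t/H}g_t(y_k),
\]
where $g_t(\omega)=2^{-t}\sum_{2^t\le n<2^{t+1}}\rme^{\rmi n\omega}$. For $|\omega|\le\pi$ we have $|g_t(\omega)-1|\le2^{t+1}|\omega|$ and $|g_t(\omega)|\le\pi/(2^t|\omega|)$. Splitting each alternating sum at $2^t|\omega|=1$ shows that $\|G\|_\infty\lesssim1$.

If $p=\infty$, put $f_\omega=\Phi\,G(\cdot-\omega)$ and $\widetilde f_\omega=\Phi\,W_{r,t_0}(\cdot-\omega)$ for $\omega\in\T^r$. If $p=1$, exchange the two. Both functions lie in $\mathcal E_{r,t_0}$, and $\|f_\omega\|_p\|\widetilde f_\omega\|_{p'}\lesssim1$. Since $\widehat W_{r,t_0}=1$ on every $R_u$,
\[
\int_{\T^r}a_\lambda(f_\omega)b_\lambda(\widetilde f_\omega)\rmd\omega=\sum_{u\in U'}\varsigma_uc_{\lambda,u}.
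\]
Now \eqref{e:bil} with $k=r$ and \eqref{e:disj} give $(j/\log j)^{r-1}\lesssim j^{\gamma_\alpha}$. Hence $\gamma_\alpha\ge r-1$, and Theorem~\ref{th:low} is proved.

\subsection{Proof of Theorem~\ref{th:small}}

We show that, by changing phases and discarding terms, a concentrated function can be turned into one whose spectrum is essentially much smaller. For $p<1$ this increases the $L^p$ quasi-norm.

Write $\kappa=\kappa(\alpha)$, let $i$ attain the minimum in its definition, and put $x_l=\alpha_i\rho_{il}$. Then $x_i=\alpha_i$ and $\sum_lx_l=d-\kappa$. Choose $\epsilon>0$ with $\delta<\sigma(\kappa-d\epsilon)$. Assume that a dictionary as in the statement exists.

Let $\widehat\eta$ be smooth, equal to $1$ near the $i$-th unit vector, and supported in the set where $1/2\le\xi_i\le2$ and $|\xi_l|\le1$ for $l\ne i$. With $\Phi$ as in Section~\ref{s:test}, put
\[
\eta_j=2^{jd}\eta(2^{j\alpha}\cdot),\qquad h(y)=\Phi(y)\rme^{\rmi2^{j\alpha_i}y_i}.
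\]
The function $\eta_j$ has $\alpha$-level $j$ and $\|\eta_j\|_p\asymp2^{-jd\sigma}$. For large $j$ we have $h=h*\eta_j$.

Let $\chi_0$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Split $\widehat\eta_j$ successively with the cutoffs $\chi_0(2^{-j(x_l+\epsilon)}\xi_l)$, $l\ne i$. This gives $\eta_j=\eta^0+\sum_{l\ne i}\eta^l$, where:
\begin{itemize}
\item $\widehat{\eta^0}=1$ near the spectrum of $h$, and $\eta^0$ has spectrum in $\prod_l\{|\xi_l|\le2^{j(x_l+\epsilon)+1}\}$;
\item $\|\eta^l\|_1\lesssim1$, and $\eta^l$ has spectrum in $\{|\xi_l|\ge2^{j(x_l+\epsilon)}\}$.
\end{itemize}
Define a seminorm on $\Sc'$ by
\[
\mathcal R(w)=\sum_{l\ne i}\int|\Phi|^{1/2}\,|w*\eta^l| .
\]
We have $\langle w,h\rangle=\langle w*\eta^0,h\rangle$. Apply the first inequality of \eqref{e:nik}, with $p_1=1$, to $\overline h\,(w*\eta^0)$. Then write $\eta^0=\eta_j-\sum_{l\ne i}\eta^l$ and use H\"older's inequality in the form $\|\Phi v\|_p\lesssim\||\Phi|^{1/2}v\|_1$. The result is
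\begin{equation}\label{e:spread}
|\langle w,h\rangle|\lesssim2^{j\sigma(d-\kappa+d\epsilon)}\big(\|w*\eta_j\|_p+\mathcal R(w)\big).
\end{equation}

\begin{lemma}\label{l:tail}
There is $s_0$, independent of the dictionary, such that for $s\ge s_0$
\[
\sum_\lambda|a_\lambda(h)|\,\mathcal R(e_\lambda)=o(2^{-jd\sigma})\qquad(j\to\infty).
\]
\end{lemma}
\begin{proof}
Fix $l\ne i$ and choose $\alpha'\in\A$ with $\alpha_i\alpha'_l/\alpha'_i<x_l+\epsilon$. Then $\nu_0=\alpha_i/\alpha'_i$ is smaller than $\nu_1=(x_l+\epsilon)/\alpha'_l$. The function $h$ has $\alpha'$-level $j\nu_0$, while $L_{\alpha'}\ge j\nu_1$ on the spectrum of $\eta^l$.

Let $w=\sum c_\lambda e_\lambda$ be a finite sum with $|c_\lambda|\le|a_\lambda(h)|$. Use the description of $B^{s,\alpha'}_{p,q}$ together with \eqref{e:nik} and \eqref{e:level}, and bound the logarithmic weights by $O(2^{m+j})$. With $C_3=\delta'+d/p+1$, this gives
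\[
\|\Delta_m^{\alpha'}w\|_\infty\lesssim2^{m(C_3-s)}2^{j(s\nu_0+1)} .
\]
Only the terms with $m\ge j\nu_1-1$ contribute to $w*\eta^l$. So for $s>C_3$,
\[
\|w*\eta^l\|_\infty\lesssim2^{j(C_3\nu_1+1-s(\nu_1-\nu_0))} .
\]
For each point $y$ we may choose the phases of the $c_\lambda$ freely. Hence $\sum_\lambda|a_\lambda(h)|\,|e_\lambda*\eta^l(y)|$ satisfies the same bound, uniformly in $y$. Integrate against $|\Phi|^{1/2}$, and take $s_0$ so large that $C_3\nu_1+1-s_0(\nu_1-\nu_0)<-d\sigma$ for each $l$.
\end{proof}

Let $s\ge s_0$, and let $\Lambda'$ be the set of $\lambda$ such that $\mathcal R(e_\lambda)\le2^{-jd\sigma}|b_\lambda(h)|$. By Lemma~\ref{l:tail},
\[
\sum_{\lambda\notin\Lambda'}|a_\lambda(h)b_\lambda(h)|=o(1).
\]
So by \eqref{e:rep}, for large $j$ there is a finite set $\Lambda''\subset\Lambda'$ with $\sum_{\Lambda''}|a_\lambda(h)b_\lambda(h)|\ge1/2$. Since $a_\lambda(h)=\int h(z)a_\lambda(\eta_j(\cdot-z))\rmd z$, some translate $f$ of $\eta_j$ satisfies
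\[
\Sigma:=\sum_{\lambda\in\Lambda''}|a_\lambda(f)b_\lambda(h)|\ge\frac1{2\|\Phi\|_1}.
\]
Choose $w=\sum_{\Lambda''}c_\lambda e_\lambda$ with $|c_\lambda|=|a_\lambda(f)|$ and with phases such that $\langle w,h\rangle=\Sigma$. Then $\mathcal R(w)\le2^{-jd\sigma}\Sigma$. As $\kappa>d\epsilon$, for large $j$ this term can be absorbed into the left side of \eqref{e:spread}. Hence
\[
1\lesssim2^{j\sigma(d-\kappa+d\epsilon)}\|w*\eta_j\|_p .
\]
On the other hand, \eqref{e:nik}, \eqref{e:level} and the description of $B^{s,\alpha}_{p,q}$ give
\[
\|w*\eta_j\|_p\lesssim\sum_{|m-j|\le C}\|\Delta_m^\alpha w\|_p\lesssim2^{j\delta}\|f\|_p\asymp2^{j(\delta-d\sigma)} .
\]
Thus $1\lesssim2^{j(\delta-\sigma(\kappa-d\epsilon))}$ for all large $j$, which contradicts the choice of $\epsilon$. This proves Theorem~\ref{th:small}.

\end{document}
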